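\documentclass{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\T}{\mathscr{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\norma}{\mathscr{N}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[Divergence of buildings]{Divergence of buildings and\\ the degree of isolation of their residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace's criterion decides from the Coxeter diagram whether a Coxeter group $W$ is relatively hyperbolic. We prove a sharp quantitative form of it. If the criterion is obstructed after exactly $h$ steps of a natural closure procedure, then $W$, and every building with Weyl group $W$, has divergence $r^{h+1}$. This proves a conjecture of Dani, Naqvi, Soroko and Thomas. We also compute the rate at which each residue is isolated and the divergence of each element of $W$, and we show that quasi-isometric embeddings of buildings respect every step of the procedure.
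\end{abstract}

\keywords{Coxeter group, building, divergence, relative hyperbolicity, hypergraph index.}
\maketitle

\section{Introduction}

Let $\Delta$ be a building of type $(W,S)$, where $S$ is finite. We regard $\Delta$ as a set of chambers with the gallery distance $d$. It need not be thick or locally finite; thus $W$ with its word metric is an example. A gallery \textbf{$r$-avoids} a chamber, or a set of chambers, if it stays at distance at least $r$ from it. We study two functions of the integer $r$.
\begin{description}
\item[(Div)] The \textbf{divergence} $\Div_\Delta(r)$ is the supremum, over all chambers $o,x,y$ with $d(o,x)=d(o,y)=r$, of the least length of a gallery from $x$ to $y$ which $r$-avoids $o$.
\item[(Iso)] For $K\subset S$, the \textbf{isolation} $\Iso_K(r)$ is the least length of a gallery which $r$-avoids some residue $R$ of type $K$, and whose endpoints have projections on $R$ at distance at least $r$ from each other.
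\end{description}
The value is $\infty$ if there is no such gallery. The first function is due to Gersten \cite{Ger}, and the second is a variant of Tran's lower relative divergence \cite{Tra}. We write $f\asymp g$ if $f/g$ lies between two positive constants for large $r$. We call $f$ \textbf{at least exponential} if $f(r)\geq 2^{cr}$ for some $c>0$ and all large $r$.

For $J\subset S$, let $W_J=\langle J\rangle$, let $J^\perp$ be the set of elements of $S\setminus J$ commuting with $J$, and let $J^\infty$ be the union of the non-spherical components of $J$. We call $J$, and the conjugates of $W_J$, \textbf{wide} if $J$ has two non-spherical components or has an affine component of cardinality $\geq 3$.

Caprace \cite[Theorem~A$'$]{Cap09} proved that $W$ is hyperbolic relative to $\{W_K\mid K\in\T\}$ precisely when three conditions hold. They amount to the following.
\begin{description}
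\item[(RH1)] Each wide set lies in a member of $\T$.
\item[(RH2)] Distinct members of $\T$ have spherical intersection.
\item[(RH3)] If $J\subset K\in\T$ and $J$ is non-spherical, then $J^\perp\subset K$.
\end{description}
The residues with type in $\T$ are then isolated in every building of type $(W,S)$.

One may try to enforce these conditions step by step. Let $\T_0$ be the set of maximal wide subsets of $S$. Given $\T_k$, join two of its members when their intersection is non-spherical, and call the connected components of this graph the \textbf{clusters} of level $k$. For a cluster $\CC$, let $\CC^+$ be the union of all $T\in\CC$ and of all $J^\perp$ with $J$ a non-spherical subset of some $T\in\CC$. Put
$$\T_{k+1}=\{\CC^+\mid \CC\text{ is a cluster of level }k\}.$$
Let $h(W,S)$ be the least $k$ with $S\in\T_k$. Here and below, a least element of the empty set is $\infty$. The sequence $(\T_k)$ stabilizes, and its limit satisfies (RH1)--(RH3). A one-ended Coxeter group is hyperbolic relative to proper subgroups if and only if $h(W,S)=\infty$; see \cite[Appendix]{BHS} and \cite[Theorem~1.4]{DNST}. Our main result shows that each finite value of $h(W,S)$ has a geometric meaning too.

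\begin{thmintro}\label{thm:div}
Suppose that $W$ is one-ended. For an integer $h\geq 0$, the following are equivalent:
\begin{itemize}
\item[(i)] $h(W,S)=h$.
\item[(ii)] $W$ is strongly thick of order $h$ in the sense of \cite{BD}.
\item[(iii)] $\Div_W(r)\asymp r^{h+1}$.
\item[(iv)] $\Div_\Delta(r)\asymp r^{h+1}$ for every building $\Delta$ of type $(W,S)$.
\end{itemize}
If $h(W,S)=\infty$, the divergence of every building of type $(W,S)$ lies between two exponential functions.
\end{thmintro}

The number $h(W,S)$ is the \emph{hypergraph index} (Lemma~\ref{lem:index}), introduced by Levcovitz \cite{Lev19} for right-angled groups and by Dani, Naqvi, Soroko and Thomas \cite{DNST} in general. The equivalence of (i), (ii) and (iii) is Conjecture~1.5 of \cite{DNST}. In the right-angled case it is a theorem of Levcovitz \cite{Lev22}, following work of Dani and Thomas \cite{DT}. For general Coxeter groups, \cite{DNST} proves the upper bounds, the quadratic lower bound when $h\geq 1$, and the conjecture for certain families built from right-angled groups. It was left open there whether quadratic divergence forces $h=1$. Exponential divergence for relatively hyperbolic groups is known in general \cite{Sis}. The new content of Theorem~\ref{thm:div} is thus the lower bound $r^{h+1}$.

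It follows that the hypergraph index is a quasi-isometry invariant of one-ended Coxeter groups. It also follows that a cocompact lattice in a locally finite building of one-ended type has exponential divergence, or polynomial divergence of an integer degree which depends only on the diagram.

Next we measure the isolation of an arbitrary residue. For a non-spherical $K\subset S$, let $\kappa(K)$ be the least $k$ for which there are $T\in\T_k$ and an irreducible non-spherical $J\subset T\cap K$ with $(T\cup J^\perp)^\infty\not\subset K$.

\begin{thmintro}\label{thm:iso}
Let $K\subset S$ be non-spherical. The function $\Iso_K$ is the same in all buildings of type $(W,S)$. If $\kappa(K)$ is finite, then $\Iso_K(r)\asymp r^{\kappa(K)+1}$. Otherwise $\Iso_K$ is at least exponential.
\end{thmintro}

If $K$ belongs to a collection satisfying (RH1)--(RH3), then $\kappa(K)=\infty$. So the isolated residues of \cite{Cap09} sit at the top of this scale. The bottom of the scale is related to the Morse property, which Cashen, Chu and Tao \cite{CCT} recently characterized for parabolic subgroups.

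Let $\PP_k$ be the set of conjugates of the groups $W_T$ with $T\in\T_k$. For $w\in W$ of infinite order, let $h(w)$ be the least $k$ such that a non-trivial power of $w$ lies in a member of $\PP_k$. Let $\Div_w(n)$ be the least length of a gallery in $W$ from $w^{-n}$ to $w^n$ which $\frac12\ell(w^n)$-avoids $1$.

\begin{thmintro}\label{thm:elt}
If $h(w)$ is finite, then $\Div_w(n)\asymp n^{h(w)+1}$. Otherwise $\Div_w$ is at least exponential.
\end{thmintro}

Quasi-isometries respect the minimal peripheral structure of a Coxeter group \cite{BDM,BHS}. The same turns out to be true of the intermediate steps, even for embeddings.

\begin{thmintro}\label{thm:qi}
Let $f\colon\Delta'\to\Delta$ be a quasi-isometric embedding between buildings of types $(W',S')$ and $(W,S)$, and let $k\geq 1$. Then $f$ maps each residue with type in $\T_k(W',S')$ into a neighbourhood of a residue with type in $\T_k(W,S)$. The radius depends only on the two Coxeter systems, on $k$ and on the constants of $f$.
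\end{thmintro}

\begin{rem}
This fails for $k=0$. Let $W$ be the right-angled group on generators $a_i,b_i$ ($i\in\mathbb Z/5$), in which $\{a_i,b_i\}$ commutes with $\{a_{i+1},b_{i+1}\}$ and no other pairs commute. Consider the products of a prefix of $a_ib_ia_ib_i\cdots$ by a prefix of $a_{i+1}b_{i+1}a_{i+1}b_{i+1}\cdots$. They form five quadrants whose union is quasi-isometric to the plane. This quasi-flat lies near no proper residue, and $S$ is not wide.
\end{rem}

All four theorems rest on Proposition~\ref{prop:main}. Roughly, it says that the walls near $o$ which are crossed by an $r$-avoiding gallery of length $\varepsilon r^{k+1}$ are few in number or lie in a single member of $\PP_k$. The proof sorts the walls by their depth, as in the normal cube paths of Niblo and Reeves \cite{NR98}, and then applies the pigeonhole principle. Unlike the argument of \cite{Lev22}, it uses neither disk diagrams nor types of walls.

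\section{On parabolic closures of walls}

Let $(\cdot,\cdot)$ be the canonical bilinear form on $\mathbb R^S$, and let $e_s$ be the simple roots, so that $(e_s,e_s)=1$. We identify a root $\alpha$ with the half-space $\{g\in W\mid g\inv\alpha>0\}$, and its wall with the reflection $r_\alpha$. The set of walls separating $x$ from $y$ is denoted by $\MM(x,y)$; it has $d(x,y)$ elements. A set of walls is \textbf{aligned} if it lies in some $\MM(x,y)$. Two distinct walls \textbf{cross} if they generate a finite group. A \textbf{chain} is a set of walls bounding nested half-spaces. For a parabolic subgroup $P$, the product of its infinite irreducible factors is denoted by $P^\infty$.

We use the following standard facts; see \cite{AB,BH,Dav,Kra}.
\begin{description}
\item[(P1)] Let $\alpha\neq\pm\beta$ be roots. Their walls cross if and only if $|(\alpha,\beta)|<1$, and if and only if the four sets $\pm\alpha\cap\pm\beta$ are non-empty. One of $\alpha,\beta$ contains the other if and only if $(\alpha,\beta)\geq1$.
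\item[(P2)] Every finite subgroup lies in a finite parabolic subgroup. Hence finite subgroups have bounded order, and the set $\Sigma$ of values in $(-1,1)$ taken by products of two roots is finite.
\item[(P3)] Intersections of parabolic subgroups are parabolic, so each subset $X$ has a parabolic closure $\Pc(X)$. The parabolic subgroups contained in $W_T$ are those of $(W_T,T)$; the proper ones have smaller rank. If $T$ is irreducible and non-spherical, the proper ones have infinite index, and they are finite if $T$ is affine. We have $r_\alpha\in W_T$ if and only if $\alpha$ is supported on $T$. The parabolic closure of two distinct non-crossing walls is infinite and irreducible \cite[Lemma~2.1]{Cap09}.
\item[(P4)] If $J$ is irreducible and non-spherical and $gW_Jg\inv=W_{J'}$, then $J'=J$ and $g\in W_{J\cup J^\perp}$ \cite[Proposition~5.5]{Deo}. Thus the normalizer $\norma(Q)$ of an infinite irreducible parabolic subgroup $Q$ is parabolic, and it splits as $Q\times Q^\perp$.
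\item[(P5)] The projection $\pi_R$ on a residue $R$ is $1$-Lipschitz, and $d(x,z)=d(x,\pi_Rx)+d(\pi_Rx,z)$ for $z\in R$. In $W$, a wall \textbf{cuts} $R$ (separates two of its chambers) if and only if it belongs to $\Stab(R)$. The set $\MM(x,\pi_Rx)$ consists of the walls separating $x$ from all of $R$.
\end{description}
We also use the following consequence of (P5), which is \cite[Lemma~17]{Cap06}:
\begin{equation}\label{eq:between}
\alpha\subset\gamma\subset\beta\quad\Longrightarrow\quad r_\gamma\in\Pc(r_\alpha,r_\beta).
\end{equation}
Indeed, a residue cut by $r_\alpha$ and $r_\beta$ has chambers on both sides of $r_\gamma$.

The first lemma is due to Niblo and Reeves \cite{NR03}.

\begin{lem}\label{lem:width}
There is an integer $D\geq1$ such that every aligned set of at least $Dn$ walls contains a chain of $n$ walls.
\end{lem}
\begin{proof}
If $n$ roots have all their mutual products equal to one element of $\Sigma$, their Gram matrix has rank at least $n-1$, so $n\leq|S|+1$. By Ramsey's theorem, sets of pairwise crossing walls therefore have cardinality at most some $D$. If two walls of $\MM(x,y)$ do not cross, their half-spaces containing $y$ are nested. Now apply Dilworth's theorem.
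\end{proof}

The next proof uses an observation of Fu \cite{Fu}, namely that the difference of two nested roots lies, up to sign, in the imaginary cone.

\begin{lem}\label{lem:diff}
Let $\beta\subsetneq\alpha$ be roots and $Q=\Pc(r_\alpha,r_\beta)$. There is a parabolic subgroup $Z\leq\norma(Q)$ whose reflections are exactly the $r_\gamma$ with $(\gamma,\alpha)=(\gamma,\beta)$. If $Q\leq Z$, then $Q$ is affine.
\end{lem}
\begin{proof}
The height of a vector is the sum of its coordinates. Let $c$ be the least positive element of $\Sigma\cup\{1\}$. For a non-simple positive root $\gamma$, some $s\in S$ satisfies $(\gamma,e_s)\geq c$, and then $s\gamma$ is a positive root whose height is smaller by at least $2c$. So only finitely many positive roots have height below a given bound.

We may assume that $Q=W_J$. Projecting a chamber of $\alpha\setminus\beta$ on $W_J$, we see that there is $g\in W_J$ with $g\alpha>0$ and $g\beta<0$. Choose such a $g$ minimizing the height of $g(\alpha-\beta)$, and replace $\alpha,\beta$ by $g\alpha,g\beta$. Then $u=\alpha-\beta$ is the sum of the positive roots $\alpha$ and $-\beta$, and its support is $J$ because $Q=W_J$.

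We claim that $(u,e_s)\leq0$ for all $s\in S$. This is clear if $s\notin J$. If $e_s\in\{\alpha,-\beta\}$, then $(u,e_s)=1-(\alpha,\beta)\leq0$. For the other $s\in J$, the roots $s\alpha$ and $-s\beta$ are positive, and the claim follows from minimality.

Let $I=\{s\mid(u,e_s)=0\}$ and $Z=W_I$. By the claim, a root is orthogonal to $u$ if and only if it is supported on $I$. Moreover $I\setminus J\subset J^\perp$, so $Z\leq\norma(Q)$. If $J\subset I$, the Gram matrix of the irreducible set $J$ annihilates a vector with positive coordinates. By the Perron--Frobenius theorem it is then positive semi-definite and singular, so $J$ is affine.
\end{proof}

We deduce a version of the Grid Lemma of Caprace and Marquis \cite{CM}, which goes back to \cite{Cap06}; see also \cite{CCT}.

\begin{lem}\label{lem:grid}
For every sufficiently large integer $M$ the following holds. Each aligned set $B$ of at least $M$ walls contains two non-crossing walls whose parabolic closure $Q$ has these properties:
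\begin{itemize}
\item[(i)] Every wall which crosses all walls of $B\cap Q$ belongs to $\norma(Q)$.
\item[(ii)] If there is an aligned set $A$ of at least $M$ such walls, then $\norma(Q)$ is wide.
\end{itemize}
\end{lem}
\begin{proof}
Put $\nu=|\Sigma|+1$. By Lemma~\ref{lem:width} and Ramsey's theorem, $B$ contains the walls of roots $\beta_0\subsetneq\dots\subsetneq\beta_\nu$ such that the groups $\Pc(r_{\beta_i},r_{\beta_j})$, $i\neq j$, all have the same rank. By \eqref{eq:between} they all equal $Q=\Pc(r_{\beta_0},r_{\beta_\nu})$. If $r_\gamma$ crosses every $r_{\beta_i}$, then $(\gamma,\beta_i)=(\gamma,\beta_j)$ for some $i\neq j$. So (i) follows from Lemma~\ref{lem:diff}.

In (ii) we may assume that $Q^\perp$ is finite. Then all but boundedly many walls of $A$ lie in $Q$, so $A\cap Q$ contains a chain of $\nu^2+1$ walls. Two of the corresponding nested roots, say $\alpha$ and $\alpha'$, have the same products with $\beta_0$ and with $\beta_1$. Let $Q'=\Pc(r_\alpha,r_{\alpha'})$, and let $Z$ be given by Lemma~\ref{lem:diff} for this pair. Then $Z$ contains $r_{\beta_0}$ and $r_{\beta_1}$, so
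$$Q'\leq Q\leq Z\leq Q'\times Q'^\perp.$$
Hence $Q'$ is affine, and $Q=Q'$ because $Q$ is irreducible. Since $Q$ contains two crossing walls, its rank is at least $3$.
\end{proof}

We fix such an $M\geq2$, greater than the order of every finite subgroup of $W$. A set of walls is \textbf{large} if it has at least $M$ elements, and \textbf{small} otherwise. A subgroup containing a large set of walls is infinite.

The next lemma is essentially an argument from the erratum to \cite{Cap09}.

\begin{lem}\label{lem:colour}
Let $\CC,\CC'$ be clusters of level $k$. Let $P=gW_Tg\inv$ with $T\in\CC$, and $P'=g'W_{T'}g'^{-1}$ with $T'\in\CC'$.
\begin{itemize}
\item[(i)] If $aW_Ja\inv\leq P$ is infinite and irreducible, then $J\subset T$ and $a\in gW_TW_{J\cup J^\perp}$. In particular $aW_{J\cup J^\perp}\subset gW_{\CC^+}$.
\item[(ii)] If $P\cap P'$ is infinite, then $\CC=\CC'$ and $gW_{\CC^+}=g'W_{\CC^+}$.
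\end{itemize}
\end{lem}
\begin{proof}
By (P3) we have $aW_Ja\inv=gbW_{J'}(gb)\inv$ with $b\in W_T$ and $J'\subset T$. Now (P4) gives (i). For (ii), apply (i) to an infinite irreducible factor of $P\cap P'$, regarded first in $P$ and then in $P'$.
\end{proof}

A \textbf{colour} of level $k$ in a building is a pair $\chi=(\CC,R)$, where $\CC$ is a cluster of level $k$ and $R$ is a residue of type $\CC^+$. In the building $W$ we put $P_\chi=\Stab(R)\in\PP_{k+1}$. By Lemma~\ref{lem:colour}, each $P=gW_Tg\inv\in\PP_k$ has a well-defined colour $\chi=(\CC,gW_{\CC^+})$, and the following hold.
\begin{description}
\item[(C1)] Members of $\PP_k$ which share a large set of walls have the same colour.
\item[(C2)] $P_\chi$ contains $P$, and contains $\norma(Q)$ for each infinite irreducible parabolic $Q\leq P$.
\item[(C3)] If such an $\norma(Q)$ is wide, it lies in a member of $\PP_k$ of colour $\chi$.
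\end{description}
For (C3), note that every wide parabolic subgroup lies in a member of $\PP_k$, and apply Lemma~\ref{lem:colour}(ii).

Finally we record a well-known property of elements of infinite order; compare \cite{Kra,CM}.

\begin{lem}\label{lem:axis}
Let $w\in W$ have infinite order. There are a power $v=w^m$ with $m\geq1$ and a root $\alpha$ with $v\alpha\subsetneq\alpha$, such that any two of the walls $r_j=r_{v^j\alpha}$ ($j\in\mathbb Z$) have the same parabolic closure $Q$. The element $v$ normalizes $Q$, and $d(x,w^nx)\geq n/m$ for all $x\in W$ and $n\geq0$.
\end{lem}
\begin{proof}
Take a positive power $v$ of $w$ in a torsion-free normal subgroup of finite index. An axis of $v$ in the Davis complex meets some wall $r$ transversally. The walls $r$ and $vrv\inv$ are distinct, and their product lies in the torsion-free subgroup, so they do not cross. Hence $v\alpha\subsetneq\alpha$ for one of the roots $\alpha$ of $r$.

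By \eqref{eq:between}, the groups $\Pc(r_0,r_j)$ increase with $j\geq1$. So they equal a fixed $Q$ for all $j\geq j_0$. The group $\Pc(r_{j_0},r_{2j_0})$ lies in $Q$ and has the same rank, so $v^{j_0}$ normalizes $Q$. We replace $v$ by $v^{j_0}$.

Each chamber $x$ lies in $v^j\alpha$ for $j\ll0$ and not for $j\gg0$. So exactly $n$ of the walls $r_j$ separate $x$ from $v^nx$, and $m\,d(x,w^nx)\geq d(x,v^nx)\geq n$.
\end{proof}

\section{On galleries avoiding a ball}

In this section we work in $W$ and fix a chamber $o$. For a wall $r$, let $r^+$ be its half-space not containing $o$. The \textbf{depth} of $r$ is the largest $j$ for which there are walls $r_1,\dots,r_j=r$ with $r_1^+\supsetneq\dots\supsetneq r_j^+$. Let $\MM_\rho(x,y)$ be the set of walls in $\MM(x,y)$ of depth at most $\rho$.

\begin{lem}\label{lem:depth}
\begin{itemize}
\item[(i)] The walls of $\MM(o,x)$ have depth at most $d(o,x)$.
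\item[(ii)] If $d(o,x)\geq D\sigma$, then $\MM(o,x)$ contains a wall of each depth $1,\dots,\sigma$.
\item[(iii)] Let $r\in\MM(x,y)$ and $r'\in\MM(o,x)\cap\MM(o,y)$. If the depth of $r$ is at most that of $r'$, then $r$ crosses $r'$.
\end{itemize}
\end{lem}
\begin{proof}
Let $r\in\MM(o,x)$, and let $r_1,\dots,r_j=r$ realize its depth. Then $r_i$ belongs to $\MM(o,x)$ and has depth $i$. This gives (i), and together with Lemma~\ref{lem:width} it gives (ii).

In (iii) we may assume that $x\in r^+$ and $y\notin r^+$. Both walls separate $o$ from $x$. If they did not cross, then $r^+$ and $r'^+$ would be nested. Since $y\in r'^+\setminus r^+$, we would have $r^+\subsetneq r'^+$, so $r$ would be deeper than $r'$.
\end{proof}

Set $C=12M^2$. The following lemma is the inductive step.

\begin{lem}\label{lem:window}
Let $k,\rho\geq0$ and $n\geq1$ be integers, and put $\sigma=\rho+Cn$. Let $z_0,\dots,z_n$ be chambers at distance at least $D\sigma$ from $o$. Assume that each $V_i=\MM_\sigma(z_{i-1},z_i)$ is small or lies in some $P_i\in\PP_k$, and that $U=\MM_\rho(z_0,z_n)$ is large. Then there is a colour $\chi$ of level $k$ such that:
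\begin{itemize}
\item[(i)] Each $U_i=\MM_\rho(z_{i-1},z_i)$ is small or lies in a member of $\PP_k$ of colour $\chi$.
\item[(ii)] $P_\chi$ contains $U$ and two non-crossing walls of $\MM(o,z_0)$.
\end{itemize}
If all the $V_i$ are small, then (ii) also holds with a member of $\PP_0$ in place of $P_\chi$.
\end{lem}
\begin{proof}
If $V_i$ is small, put $B_i=V_i$. Otherwise let $B_i$ consist of $M$ walls of $V_i$ of least possible depth. The sets $B_i$ contain at most $Mn$ walls altogether, while $\{\rho+1,\dots,\sigma\}$ splits into $2Mn$ intervals of $6M$ integers. So one of these intervals, say $I$, contains the depth of no wall of any $B_i$.

Let $A_i$ be the set of walls of $\MM(o,z_i)$ with depth in $I$. It is aligned, and $|A_i|\geq6M$ by Lemma~\ref{lem:depth}(ii). The symmetric difference of $A_{i-1}$ and $A_i$ is the set of walls of $V_i$ with depth in $I$. Call $i$ \textbf{quiet} if $A_{i-1}=A_i$, and \textbf{active} otherwise. By Lemma~\ref{lem:depth}(iii),
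\begin{equation}\label{eq:quiet}
\text{if $i$ is quiet, every wall of $U_i$ crosses every wall of $A_i$.}
\end{equation}
Note also that $U\subset\bigcup_iU_i$.

\medskip\noindent\emph{Case 1: all indices are quiet.} This case occurs whenever all the $V_i$ are small. Apply Lemma~\ref{lem:grid} to $B=A_0$. By \eqref{eq:quiet}, the resulting group $\norma(Q)$ contains every $U_i$, and it is wide because $U$ is large and aligned. Thus $\norma(Q)$ lies in a member of $\PP_0$, hence in a member of $\PP_k$. We take for $\chi$ the colour of the latter. As $Q$ contains two non-crossing walls of $A_0$, all the assertions hold.

\medskip\noindent\emph{Case 2: some index is active.} Say that $A_i$ \textbf{has colour} $\chi$ if, apart from a small subset, it is covered by two members of $\PP_k$ of colour $\chi$. Then $A_i$ has at most one colour. Indeed, given two such coverings, more than $4M$ walls of $A_i$ are covered by both. So a group of the first covering shares a large set of walls with a group of the second, and (C1) applies.

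We claim that if $i$ is active, then $A_{i-1}$ and $A_i$ both have the colour of $P_i$. Some wall of $V_i$ has depth in $I$, and this wall is not in $B_i$. Hence $V_i$ is large, and all walls of $B_i$ have depth less than $\min I$. By Lemma~\ref{lem:depth}(iii), they cross all walls of $A_{i-1}\cap A_i$. Apply Lemma~\ref{lem:grid} to $B_i\subset P_i$, and then (C3). We find that $A_{i-1}\cap A_i$ is small or lies in a member of $\PP_k$ with the same colour as $P_i$. The other walls of $A_{i-1}\cup A_i$ lie in $V_i\subset P_i$. This proves the claim.

A quiet index does not change the set $A_i$. So the claim, and the uniqueness of colours, show that $A_0,\dots,A_n$ all have one colour $\chi$, and that $P_i$ has colour $\chi$ for every active $i$. In particular, each $A_i$ has a large subset $A_i'$ lying in a member of $\PP_k$ of colour $\chi$. For $i=0$ this provides the two walls required in (ii).

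If $i$ is active, then $U_i\subset P_i\leq P_\chi$. If $i$ is quiet, apply Lemma~\ref{lem:grid} to $A_i'$. By \eqref{eq:quiet} and (C2) we obtain $U_i\subset\norma(Q)\leq P_\chi$. If moreover $U_i$ is large, then $\norma(Q)$ is wide and (C3) applies. This proves (i) and (ii).
\end{proof}

\begin{prop}\label{prop:main}
Let $k,\rho\geq0$ and $n\geq1$ be integers. Suppose that $x$ and $y$ are joined by a gallery of length at most $n^{k+1}$ which stays at distance at least $D(\rho+(k+1)Cn)$ from $o$. If $\MM_\rho(x,y)$ is large, then some member of $\PP_k$ contains it, together with two non-crossing walls of $\MM(o,x)$.
\end{prop}
\begin{proof}
Cut the gallery into $n$ pieces of length at most $n^k$, at chambers $x=z_0,\dots,z_n=y$. Put $\sigma=\rho+Cn$. If $k=0$, each $\MM_\sigma(z_{i-1},z_i)$ has at most one element, and the last assertion of Lemma~\ref{lem:window} applies.

If $k\geq1$, the pieces stay at distance at least $D(\sigma+kCn)$ from $o$. By induction, each $\MM_\sigma(z_{i-1},z_i)$ is small or lies in a member of $\PP_{k-1}$. Lemma~\ref{lem:window} at level $k-1$ then provides the required group $P_\chi\in\PP_k$.
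\end{proof}

\section{Divergence, isolation and rigidity}

Recall that the retraction of a building onto an apartment $A$, centred at a chamber $o\in A$, fixes $A$, does not increase distances, and preserves the Weyl distance $\delta(o,\cdot)$. Recall also that if $W$ is infinite, every minimal gallery extends to a longer one.

\subsection{Constructing detours}

The bounds in this subsection follow the arguments of \cite{BD,Lev19,DNST,Sis}. We prove them in the form needed later.

\begin{lem}\label{lem:building}
Let $\Delta$ be a building of type $(W,S)$, with $W$ infinite. Then
$$\Div_W(r)\leq\Div_\Delta(r)\leq\Div_W(2r)+10r.$$
If $W$ is one-ended, then $\Div_W$ is bounded above by an exponential function.
\end{lem}
\begin{proof}
The first inequality follows by retracting onto an apartment. For the second, let $x,y$ be at distance $r$ from $o$. Move them away from $o$ by $2r$ steps each, to chambers $x',y'$ at distance $3r$ from $o$. Let $A$ be an apartment containing $x'$ and $y'$. If $d(o,A)\geq r$, join $x'$ to $y'$ by a minimal gallery. Otherwise pick $o'\in A$ with $d(o,o')<r$. Move $x'$ and $y'$ towards $o'$, by at most $2r$ steps each, until they are at distance $2r$ from $o'$. Then join them in $A$ by a gallery which $2r$-avoids $o'$. In both cases the resulting gallery $r$-avoids $o$ and has the required length.

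Now let $W$ be one-ended, and let $o,x,y\in W$ be as above, with $r\geq1$. The Cayley graph becomes simply connected when the finite residues of rank $2$ are filled in. Let $\mu$ bound the diameters of these polygons. Let $Z$ be the component of $x$ in the subgraph $\{r\leq d(o,\cdot)\leq r+\mu\}$, and let $E$ be the set of edges joining $Z$ to a chamber at distance $r-1$ from $o$. In a polygon containing an edge of $E$, the edges of $E$ are those with exactly one end in $Z$. So every polygon, and hence every closed gallery, uses an even number of edges of $E$.

Since $W$ is one-ended and minimal galleries extend, some gallery from $x$ to $y$ $r$-avoids $o$. Close it up by minimal galleries through $o$. The edge at $x$ is in $E$, so the edge at $y$ is in $E$ as well. Thus $y\in Z$, and $\Div_W(r)$ is at most the cardinality of a ball of radius $r+\mu$.
\end{proof}

Let $\CC$ be a cluster, and let $Y,Y'$ be residues of a building with types $T,T'\in\CC$. We say that they are \textbf{linked} by chambers $g\in Y$ and $g'\in Y'$ if there is a non-spherical $J\subset T\cap T'$ such that $g'$ is equal to $g$ or is $s$-adjacent to $g$ for some $s\in J^\perp$. Identify an apartment containing $g$ and $g'$ with $W$. Then for each $b\in W_J$, the chambers $gb\in Y$ and $g'b\in Y'$ are equal or adjacent. When the building is $W$, the group $\Stab(Y)\cap\Stab(Y')$ contains $gW_Jg\inv$, so it is infinite.

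Let $g_0,\dots,g_l$ be a gallery in a residue of type $\CC^+$. By definition of $\CC^+$, for each $i$ there is $T_i\in\CC$ such that the $T_i$-residues of $g_{i-1}$ and $g_i$ are equal or are linked by these chambers. Since $\CC$ is connected, we obtain:
\begin{description}
\item[(L)] For $T,T'\in\CC$, the $T$-residue of $g_0$ is joined to the $T'$-residue of $g_l$ by a sequence of at most $(l+1)|\CC|$ residues with types in $\CC$, in which consecutive terms are linked by chambers of the gallery.
\end{description}

\begin{lem}\label{lem:detour}
For each $k\geq0$ there is a constant $a$ such that the following hold for every chamber $o$ and every integer $t\geq1$.
\begin{itemize}
\item[(i)] Let $Y$ be a residue with type in $\T_k$, in any building of type $(W,S)$. Let $x,y\in Y$ be at distance at least $t$ from $o$. Then they are joined in $Y$ by a gallery which $t$-avoids $o$ and has length at most $d(o,x)+d(o,y)+at^{k+1}$.
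\item[(ii)] Let $Y_1,\dots,Y_p$ be residues of $W$ with types in a cluster of level $k$, consecutive ones being linked by chambers within distance $t$ of $o$. Let $x\in Y_1$ and $y\in Y_p$ have distance from $o$ in $[t,3t]$. Then they are joined in $\bigcup_iY_i$ by a gallery which $t$-avoids $o$ and has length at most $p(6t+1+at^{k+1})$.
\end{itemize}
\end{lem}
\begin{proof}
Assertion (i) follows once we know that
\begin{equation}\label{eq:upper}
\Div_{W_T}(r)\leq a'r^{k+1}\quad\text{for some constant $a'$, all $T\in\T_k$ and all $r\geq1$.}
\end{equation}
Indeed, put $t'=t-d(o,Y)$. If $t'\leq0$, a minimal gallery will do. Otherwise move $x$ and $y$ towards $\pi_Y(o)$ until they are at distance $t'$ from it, and use (P5) and Lemma~\ref{lem:building} for the building $Y$.

Next, (i) implies (ii). For each link $(g,g')$ choose $b\in W_J$ of length $2t$. The chambers $gb$ and $g'b$ are equal or adjacent, and their distances from $o$ lie in $[t,3t]$. Now apply (i) in each $Y_i$.

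Wide Coxeter groups have linear divergence \cite[Corollary~1.2]{DNST}, which is \eqref{eq:upper} for $k=0$. Finally, (ii) at level $k$ implies \eqref{eq:upper} at level $k+1$. To see this, let $x,y\in W_{\CC^+}$ be at distance $r$ from $o\in W_{\CC^+}$. Apply (L) to a gallery of length $2r$ from $x$ to $y$ through $o$, and then (ii) with $t=r$ and $p\leq(2r+1)|\CC|$.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem~\ref{thm:elt}]
Take $v=w^m$, $\alpha$, $r_j$ and $Q$ as in Lemma~\ref{lem:axis}, and let $o=1$. We have $\ell(w^n)\asymp n$, and $\Div_w(n)\geq\ell(w^{2n})$ is at least linear. If $h(w)$ is finite, then $\langle w\rangle$ lies within bounded distance of a residue with type in $\T_{h(w)}$. So Lemma~\ref{lem:detour}(i) gives the upper bound.

For the lower bound, let $0\leq k<h(w)$. No member of $\PP_k$ contains $Q$. Otherwise, since $v\in\norma(Q)$ and $\norma(Q)$ either is wide or contains $Q$ with finite index, some power of $v$ would lie in a member of $\PP_k$. Hence each member of $\PP_k$ contains at most one of the walls $r_j$.

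Put $\rho=\lfloor\ell(w^n)/4D\rfloor$. There is $c>0$, depending only on $w$, such that for large $n$ the walls $r_j$ with $0\leq j\leq cn$ belong to $\MM_\rho(w^{-n},w^n)$. Indeed, there is $j_1$ such that the chambers $w^i$ with $|i|<m$ lie in $v^{-j_1}\alpha\setminus v^{j_1}\alpha$. So $r_j$ separates $w^{-n}$ from $w^n$ when $|j|\leq\lfloor n/m\rfloor-j_1$. Moreover $r_j$ separates two chambers at distance $O(j+1)$ from $o$, so its depth is $O(j+1)$ by Lemma~\ref{lem:depth}(i).

Let $p\geq1$ be an integer with $(k+1)Cp\leq\rho$, and consider a gallery as in the definition of $\Div_w(n)$. It stays at distance at least $2D\rho$ from $o$. By Proposition~\ref{prop:main}, the endpoints of any piece of length at most $p^{k+1}$ are separated by fewer than $M$ of the above walls $r_j$. Therefore
$$\Div_w(n)\geq(cn/M-1)\,p^{k+1}.$$
If $1\leq h(w)<\infty$, take $k=h(w)-1$ and $p$ as large as possible, so that $p\asymp n$. If $h(w)=\infty$, take $p=2$ and $k+1=\lfloor\rho/2C\rfloor$.
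\end{proof}

We now compare $h(W,S)$ with the invariant of \cite{DNST}. There, a \emph{slab} is a set $A\cup A^\perp$ which lies in no wide set, with $A$ minimal non-spherical and $A^\perp$ non-empty and spherical. The collection $\Lambda_0$ consists of $\T_0$ and the slabs. The members of $\Lambda_{k+1}$ are the unions of the classes of $\Lambda_k$, for the equivalence relation generated by having non-spherical intersection. The hypergraph index is the least $k$ with $S\in\Lambda_k$ if $\T_0\neq\varnothing$, and is $\infty$ if $\T_0=\varnothing$.

\begin{lem}\label{lem:index}
The hypergraph index equals $h(W,S)$.
\end{lem}
\begin{proof}
We show by induction that $\Lambda_k$ consists of $\T_k$ and some slabs, and that every other slab lies in a member of $\T_k$.

Each non-spherical subset of a slab $A\cup A^\perp$ contains $A$. So distinct slabs have spherical intersection, and the members of $\T_k$ which meet a given slab non-spherically lie in one cluster. Hence a class of $\Lambda_k$ is either a single slab, or a cluster $\CC$ together with those slabs $A\cup A^\perp\in\Lambda_k$ for which $A$ lies in a member of $\CC$. In the second case its union lies in $\CC^+$.

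Conversely, let $A\subset T\in\CC$ be minimal non-spherical. Then $A\cup A^\perp$ is a slab in $\Lambda_k$, or it lies in a member of $\T_k$, which necessarily belongs to $\CC$. So the union of the class is $\CC^+$, and the induction is complete. Finally, a slab contains no wide set, so $S$ is not a slab when $\T_0\neq\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We first find an element $w$ of infinite order with $h(w)\geq h(W,S)$. We may assume that $S$ is not wide, so that $J=S^\infty$ is irreducible. Let $w$ be a Coxeter element of $W_J$. Then $\Pc(w)=W_J$ by a theorem of Paris \cite{Par}; in particular $w$ has infinite order.

Suppose that $w^m$, with $m\neq0$, lies in a conjugate $P$ of $W_T$, where $T\in\T_k$. Let $Q$ be an infinite irreducible factor of $\Pc(w^m)$. The element $w$ normalizes $\Pc(w^m)$, whose infinite factors are pairwise non-conjugate by (P4). So $w\in\norma(Q)$, whence $Q\leq W_J\leq Q\times Q^\perp$ and $W_J=Q\leq P$. By Lemma~\ref{lem:colour} we get $J\subset T$. The union $S\setminus J$ of the spherical components of $S$ lies in every maximal wide set, hence in $T$. So $T=S$ and $k\geq h(W,S)$, as desired.

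Given a large $r$, let $n$ be maximal with $\ell(w^n)\leq r$. Moving $w^{\pm n}$ away from $1$ by at most $\ell(w)$ steps, we see that $\Div_W(r)\geq\Div_w(n)-2\ell(w)$, where $n\asymp r$. Now combine Theorem~\ref{thm:elt}, \eqref{eq:upper} and Lemma~\ref{lem:building}. Every building of type $(W,S)$ has divergence $\asymp r^{h(W,S)+1}$ if $h(W,S)$ is finite, and has divergence between two exponentials otherwise. This proves the last assertion and the equivalence of (i), (iii) and (iv).

A group which is strongly thick of order at most $j$ has divergence $O(r^{j+1})$ \cite[Corollary~4.17]{BD}. A one-ended Coxeter group of finite hypergraph index $j$ is strongly thick of order at most $j$ \cite[Theorem~1.4(3)]{DNST}. In view of Lemma~\ref{lem:index} and the preceding paragraph, (i) is equivalent to (ii).
\end{proof}

\subsection{Isolation of residues}

Fix a non-spherical $K\subset S$. We say that a parabolic subgroup $P$ \textbf{escapes} if $P\cap W_K$ is infinite and $P^\infty\not\leq W_K$. Every parabolic subgroup containing $P$ then escapes as well.

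\begin{lem}\label{lem:escape}
$\kappa(K)$ is the least $k$ such that some member of $\PP_k$ escapes.
\end{lem}
\begin{proof}
Suppose that $P=gW_Tg\inv$ escapes, with $T\in\T_k$. After conjugating by an element of $W_K$, we have $W_J\leq P$ for some irreducible non-spherical $J\subset K$. Lemma~\ref{lem:colour}(i) gives $J\subset T$ and $P\leq W_{T\cup J^\perp}$. Hence $(T\cup J^\perp)^\infty\not\subset K$.

Conversely, let $T\in\T_k$ and $J$ be as in the definition of $\kappa(K)$, and let $L\not\subset K$ be a non-spherical component of $T\cup J^\perp$. If $J\not\subset L$, then $W_{J\cup L}$ is wide and escapes, so a member of $\PP_0$ escapes. If $J\subset L$, choose a shortest path $s_0,\dots,s_l$ in the diagram of $L$ from $T^\infty$ to $L\setminus K$. Then $s_1,\dots,s_l\in J^\perp$, so $g=s_l\cdots s_1$ centralizes $W_J$. The support of the root $ge_{s_0}$ contains $s_l$. Thus $gs_0g\inv\notin W_K$, and $gW_Tg\inv$ escapes.
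\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $R$ be a $K$-residue of $\Delta$ and let $o\in R$. The numbers $d(z,R)$ and $d(o,\pi_Rz)$ depend only on $\delta(o,z)$. Given a gallery starting at $x$, take $o=\pi_Rx$ and retract from $o$ onto an apartment. This shows that $\Iso_K$ can be computed in an apartment. So we may assume that $\Delta=W$ and $R=W_K$.

\medskip\noindent\emph{Lower bound.} Clearly $\Iso_K(r)\geq r$. Let $0\leq k<\kappa(K)$, and let $p\geq1$ be an integer with $D(M+(k+1)Cp)\leq r$. We claim that if a gallery from $x$ to $y$ has length at most $p^{k+1}$ and $r$-avoids $R$, then $d(\pi_Rx,\pi_Ry)<M$.

If not, we shorten the gallery so that this distance equals $M$, and put $o=\pi_Rx$. The $M$ walls of $\MM(o,\pi_Ry)$ lie in $W_K$ and in $\MM_M(x,y)$. By Proposition~\ref{prop:main}, some $P\in\PP_k$ contains them, along with two non-crossing walls of $\MM(o,x)$. These two walls lie in $P^\infty$, and by (P5) they do not lie in $W_K$. So $P$ escapes, contrary to Lemma~\ref{lem:escape}.

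The claim gives $\Iso_K(r)\geq(r/M-1)p^{k+1}$. If $1\leq\kappa(K)<\infty$, take $k=\kappa(K)-1$ and $p\asymp r$. If $\kappa(K)=\infty$, take $p=2$ and $k\asymp r$.

\medskip\noindent\emph{Upper bound.} Let $k=\kappa(K)$ be finite, and let $P\in\PP_k$ escape. It suffices to find $q\in W_K$ of infinite order and, for each large $r$, a gallery of length $O(r^k)$ which $r$-avoids $R$ and joins some chamber $z$ to $qz$. Indeed, $\pi_R$ commutes with $q$. So by Lemma~\ref{lem:axis}, a concatenation of $O(r)$ translates of this gallery by powers of $q$ has endpoints whose projections are at distance at least $r$.

Suppose that $k=0$. By (P3), $P^\infty$ cannot be irreducible affine, so $P$ has at least two infinite factors. Some factor meets $W_K$ in an infinite group, and some infinite factor is not contained in $W_K$. Hence there are \emph{distinct} infinite factors $P_1,P_2$ with $P_1\cap W_K$ infinite and $P_2\not\leq W_K$. Take $q\in P_1\cap W_K$ of infinite order. As $P_2\cap W_K$ has infinite index in $P_2$, there are $z\in P_2$ arbitrarily far from $R$. For these $z$ we have $d(z,qz)=d(z,zq)=\ell(q)$, and we are done.

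Suppose that $k\geq1$. Then $P=P_\chi$ for a colour $\chi=(\CC,R')$ of level $k-1$. Let $\mathscr Y$ be the set of residues in $R'$ with type in $\CC$. Their stabilizers do not escape. We claim that $\Stab(Y)\cap W_K$ is finite for all $Y\in\mathscr Y$.

If this fails for some $Y$, then $\Stab(Y)^\infty\leq W_K$, so it also fails for every residue linked to $Y$. By (L), we get $\Stab(Y)^\infty\leq W_K$ for all $Y\in\mathscr Y$. The parabolic closure of these groups is an infinite normal parabolic subgroup of $P$ lying in $W_K$. Thus $W_K$ contains an infinite factor of $P$. But $P$ is not wide, since no member of $\PP_0$ escapes. So $P^\infty\leq W_K$, a contradiction.

Let $g,z\in Y\in\mathscr Y$. By the claim, fewer than $M$ walls of $\MM(g,z)$ cut $R$. Each of the others separates $R$ from $g$ or from $z$. Hence
$$d(z,R)\geq d(g,z)-M-d(g,R).$$
Fix $q\in P\cap W_K$ of infinite order and $o\in Y_1\in\mathscr Y$. By (L), fix a linked sequence $Y_1,\dots,Y_p=qY_1$ in $\mathscr Y$. By the last inequality, there is an integer $b$ such that $d(z,R)\geq d(o,z)-b$ for all $z\in\bigcup_iY_i$. Put $t=r+b$, and choose $z\in Y_1$ with $d(o,z)=2t$. For large $r$, Lemma~\ref{lem:detour}(ii) at level $k-1$ joins $z$ to $qz$ by the required gallery.
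\end{proof}

\subsection{Quasi-isometric embeddings}

We fix $k\geq0$ and prove Theorem~\ref{thm:qi} for $k+1$. All colours are now of level $k$. Let $I(x,y)$ be the set of chambers on minimal galleries from $x$ to $y$. It lies in every apartment containing $x$ and $y$. In $W$, it is the set of $z$ with $\MM(x,z)\subset\MM(x,y)$.

\begin{lem}\label{lem:interval}
Let $x,y\in W$. If a member of $\PP_k$ of colour $(\CC,R)$ contains a large subset $B$ of $\MM(x,y)$, then $R$ meets $I(x,y)$.
\end{lem}
\begin{proof}
Let $Q=aW_Ja\inv$ be given by Lemma~\ref{lem:grid}. The residue $R_0=aW_{J\cup J^\perp}$ has stabilizer $\norma(Q)$, and it lies in $R$ by Lemma~\ref{lem:colour}(i). Let $z\in I(x,y)$ be as close as possible to $R_0$, and suppose that $z\notin R_0$. Let $z'$ be a neighbour of $z$ closer to $R_0$, and let $r$ be the wall between them.

Since $z'\notin I(x,y)$, the wall $r$ is not in $\MM(x,y)$, so $x,y,z$ lie on the same side of it. By (P5), $R_0$ lies on the other side. Each wall of $B\cap Q$ separates $x$ from $y$ and cuts $R_0$, so it crosses $r$ by (P1). Hence $r\in\norma(Q)$, which means that $r$ cuts $R_0$. This is a contradiction.
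\end{proof}

Let $x,y$ be chambers of $\Delta$. We say that $(x,y)$ \textbf{$N$-carries} the colour $(\CC,R)$ if the following holds for some apartment $A\ni x,y$, identified with $W$: at least two thirds of the walls of $\MM(x,y)$ are covered by $N$ members of $\PP_k$ of colour $(\CC,R\cap A)$. Repetitions among these members are allowed.

\begin{lem}\label{lem:carry}
Suppose that $(x,y)$ $N$-carries $(\CC,R)$, and that $d(x,y)$ is large enough in terms of $N$. Then $R$ meets $I(x,y)$. If $y'$ is equal or adjacent to $y$, and $(x,y')$ $N$-carries $(\CC',R')$, then $(\CC',R')=(\CC,R)$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:interval}. For the second, let $y''$ be the projection of $x$ on the panel containing $y$ and $y'$, or let $y''=y$ if $y'=y$. The two apartments $A,A'$ given by the definition both contain $I(x,y'')$. Identify each of them with $W$ by means of $\delta(x,\cdot)$. The two identifications agree on $I(x,y'')$.

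At least $\frac13d(x,y'')-2$ walls of $\MM(x,y'')$ are covered by both families of $N$ groups. So a group of the first family and a group of the second share a large subset of $\MM(x,y'')$. By (C1) we have $\CC=\CC'$, and $R\cap A$ and $R'\cap A'$ are identified with the same coset. This coset meets $I(x,y'')$ by Lemma~\ref{lem:interval}. So $R$ and $R'$ have a common chamber, and $R=R'$.
\end{proof}

\begin{lem}\label{lem:exists}
For each $\lambda\geq1$ there is $N$ such that the following holds whenever $r=d(x,y)$ is large enough. Suppose that for every chamber $o$ at distance at least $r/10$ from $x$ and $y$, some gallery from $x$ to $y$ of length at most $\lambda r^{k+1}$ stays at distance at least $r/\lambda$ from $o$. Then $(x,y)$ $N$-carries a colour.
\end{lem}
\begin{proof}
Let $x=x_0,\dots,x_r=y$ be a minimal gallery in an apartment $A$, which we identify with $W$. Put
$$\varepsilon=\frac1{\lambda D(2+(k+1)C)},\qquad p=\lfloor\varepsilon r\rfloor,\qquad n=\lceil\lambda(2/\varepsilon)^{k+1}\rceil.$$
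For large $r$ we have $p\geq\varepsilon r/2$ and $Cn\leq p$.

Let $r/10\leq j\leq9r/10$ and $o=x_j$. Retract the given gallery onto $A$ from $o$, and cut it into $n$ pieces of length at most $p^{k+1}$. With $\sigma=p+Cn$ we have $D(\sigma+(k+1)Cp)\leq r/\lambda$. So Proposition~\ref{prop:main}, applied to each piece at depth $\sigma$, verifies the hypothesis of Lemma~\ref{lem:window} with $\rho=p$. The set $\MM_p(x,y)$ contains the $2p$ walls of $E_j=\MM(x_{j-p},x_{j+p})$. By Lemma~\ref{lem:window}(i), all but at most $nM$ walls of $E_j$ are covered by $n$ members of $\PP_k$ of a single colour $\chi_j$.

The sets $E_j$ and $E_{j+1}$ share $2p-1$ walls. For large $r$ this exceeds $2nM+n^2M$, so $\chi_j=\chi_{j+1}$ by (C1). Finally, the union of at most $\lceil2/\varepsilon\rceil+1$ suitably chosen sets $E_j$ contains at least $4r/5-2$ walls of $\MM(x,y)$. So $N=n(\lceil2/\varepsilon\rceil+1)$ has the required property.
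\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
Choose an integer $L\geq1$ with $d(u,v)/L-L\leq d(fu,fv)\leq Ld(u,v)+L$ for all $u,v\in\Delta'$. All constants below depend only on $L$, $k$ and the two Coxeter systems. Call $(u,v)$ a \textbf{test pair} if $u$ and $v$ lie in a common residue $Y$ with type in $\T_k(W',S')$ and $d(u,v)\geq r_1$. Here $r_1$ is a sufficiently large integer.

\medskip\noindent\emph{Step 1: each test pair determines a colour.} Let $x$ and $y$ be within distance $2L$ of $fu$ and $fv$ respectively, and put $r=d(x,y)$. Then $d(u,v)\leq2Lr$. We check the hypothesis of Lemma~\ref{lem:exists}. Let $o$ be at distance at least $r/10$ from $x$ and $y$, and put $\eta=1/(100L^2)$. Let $\gamma$ be a minimal gallery from $u$ to $v$.

If $f(\gamma)$ stays at distance at least $\eta r$ from $o$, we keep $\gamma$. Otherwise there is $z\in\gamma$ with $d(fz,o)<\eta r$. Then $u$ and $v$ are at distance at least $t=\lfloor r/20L\rfloor$ from $z$. By Lemma~\ref{lem:detour}(i), we may replace $\gamma$ by a gallery of length $O(r^{k+1})$ which $t$-avoids $z$. Its image is at distance at least $t/L-L-\eta r\geq\eta r$ from $o$.

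In both cases, we join $x$, the successive points of $f(\gamma)$, and $y$ by galleries of length at most $2L$. The result has length $O(r^{k+1})$ and $(\eta r-2L)$-avoids $o$. So $(x,y)$ $N$-carries a colour, for a constant $N$. By Lemma~\ref{lem:carry}, this colour is the same for all choices of $x$ and $y$. We denote it by $\chi(u,v)$. If $(u',v')$ is another test pair, with $u'$ and $v'$ equal or adjacent to $u$ and $v$ respectively, then $(fu',fv')$ is one of the pairs $(x,y)$. Hence $\chi(u',v')=\chi(u,v)$.

\medskip\noindent\emph{Step 2: all test pairs in $Y$ have the same colour.} Let $(u,v)$ and $(u',v')$ be test pairs in $Y$. Choose $z\in Y$ at distance at least $r_1$ from a minimal gallery joining $u$ to $u'$. By Lemma~\ref{lem:detour}(i), we can move $v$ to $z$ inside $Y$ while $r_1$-avoiding $u$. We then move $u$ to $u'$ along the minimal gallery, and finally $z$ to $v'$ while $r_1$-avoiding $u'$. By Step~1 the colour never changes. We denote it by $\chi(Y)$.

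\medskip\noindent\emph{Step 3: conclusion.} Let $\CC'$ be a cluster of level $k$ for $(W',S')$, and let $R'$ be a residue of type $\CC'^+$. Suppose that two residues $Y,Y'$ with types in $\CC'$ are linked by $(g,g')$. Choose $b\in W'_J$ of length $r_1$, with $J$ as in the definition of a link. Comparing the test pairs $(g,gb)$ and $(g',g'b)$, we get $\chi(Y)=\chi(Y')$. By (L), all residues in $R'$ with type in $\CC'$ therefore have one colour $(\CC,R)$.

Each $u\in R'$ lies in such a residue, which contains a chamber $v$ with $d(u,v)=r_1$. By Lemma~\ref{lem:carry}, $R$ meets $I(fu,fv)$. Thus $d(fu,R)\leq Lr_1+L$. Since $R$ has type $\CC^+\in\T_{k+1}(W,S)$, the proof is complete.
\end{proof}

\end{document}
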